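\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title[Lorentzian Space-Times as Limits of Local Minimizers]{Every Lorentzian Space-Time is a Limit of Local Minimizers of the Causal Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mat}{\mathbb{M}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\F}{\mathscr{F}}
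\newcommand{\Sact}{\mathcal{S}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\Cusp}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We prove that, in spin dimension at least two, the causal action principle has strict local minimizers with any prescribed classical limit. Given a Dirac sea on a globally hyperbolic manifold, we construct discrete space-times which are exact strict local minimizers and whose volume measure, fermionic operator and spin connection converge to those of the sea. In particular, the Minkowski vacuum is a limit of local minimizers. Since the metric is arbitrary, local minimality by itself implies no field equation. In contrast, for a fixed positive Lagrange parameter~$\kappa$, global minimizers cannot approximate a bounded region of the Minkowski vacuum in this sense. The proof combines the infinitely steep cusps of the causal Lagrangian with a rigidity theorem for configurations of integer matrices.
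\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A theory in which space-time has a microstructure must answer two questions. The first is how classical geometry is recovered from the microscopic objects. The second is which classical geometries arise from solutions of the microscopic equations. For causal fermion systems, the first question was addressed by Finster and Grotz~\cite{lqg}. They constructed tangent spaces, connections and curvature, and they compared these objects with Lorentzian spin geometry for regularized Dirac seas. The microscopic equations come from the causal action principle. Relating this principle to the geometry is singled out in~\cite[Section~6]{lqg} as perhaps the most important analytic problem of the theory.

This problem has been approached from two sides. On one side, minimizers are known to exist on finite-dimensional Hilbert spaces~\cite{continuum}, and there is an existence theory for non-compact causal variational principles~\cite{noncompact}. The structure of minimizers has been studied in low dimensions~\cite{support, numerics} and for a model Lagrangian on a two-dimensional lattice~\cite{jet}. None of these minimizers is known to approximate a Dirac sea. On the other side, the Einstein equations have been obtained in the continuum limit, first for linearized gravity~\cite[Chapter~4]{cfs} and recently in curved space-time~\cite{curved}, and also for minimizers whose support is a smooth manifold~\cite{krpoun}. These derivations either evaluate the Euler-Lagrange equations asymptotically, or they assume that a minimizer of the required form exists (for this assumption see also~\cite{sector, isidro}). To our knowledge, no sequence of exact minimizers, local or global, has been shown to converge to a Dirac sea, not even in Minkowski space.

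In this paper we answer the second question for local minimizers. Here \emph{local} means that the measure is compared with all measures supported near its support, so that the space-time points may be moved, reweighted and smeared out arbitrarily. Our main result (Theorem~\ref{thmmain}) is that
\begin{quote}
\emph{every Dirac sea, on every globally hyperbolic space-time, is a limit of finite space-times which are strict local minimizers of the causal action.}
\end{quote}
The volume measures converge in total variation. The kernels of the fermionic operator converge as distributions, and locally uniformly away from their singularities. Consequently, the spin connection and the time direction of~\cite{lqg} converge as well (Corollary~\ref{corgeom}). Thus the causal action principle has exact, locally stable solutions with the correct classical limit. But it also has such solutions for metrics which violate the Einstein equations. Every derivation of field equations must therefore use more than local minimality, for example a specific regularization or smoothness on the microscopic scale, as is done in~\cite{cfs, curved, krpoun}. We also show that the word ``local'' cannot be dropped from the main result (Theorem~\ref{thmglobal}).

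The mechanism is the following. In spin dimension at least two, the Lagrangian is H\"older continuous~\cite{banach}, but it has cusps of infinite slope where the closed chain is a single Jordan block. A pair of points sitting at such a cusp acts like an unbreakable rod. We build a rigid frame of vanishing volume from such rods and attach the prescribed space-time to it. The difficulty is that each rod costs more equations than it removes degrees of freedom, so that the frame must be overdetermined. We obtain the required coincidences from integer arithmetic. The fact that Jordan blocks produce non-Lipschitz local minima is familiar from eigenvalue optimization~\cite{blo}. The passage from infinitesimal rigidity to rigidity follows the theory of bar frameworks~\cite{asimow+roth}, and our incidence structure is a variant of the polynomial codes in~\cite{kautz}. In spirit, the result is a flexibility theorem like that of Nash~\cite{nash}, although the methods are unrelated.

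The paper proceeds as follows. Section~\ref{secsetup} fixes the setting. In Section~\ref{seccusps} we analyze the cusps and reduce local minimality to linear algebra. The rigid space-times are constructed in Section~\ref{secrigid}. In Section~\ref{seclimit} we prove the main theorem and its complements, and Section~\ref{secoutlook} describes what remains open. A probabilistic lemma is proved in Appendix~\ref{apprandom}.

\section{Causal Fermion Systems and Local Minimizers} \label{secsetup}

\subsection{The Causal Action Principle}
Let~$\H$ be a complex Hilbert space of finite dimension. For a given spin dimension~$n$, we denote by~$\F$ the set of self-adjoint operators on~$\H$ with at most~$n$ positive and at most~$n$ negative eigenvalues. A \emph{causal fermion system} is given by a Borel measure~$\rho$ on~$\F$, and its support~$M$ is \emph{space-time}. A point of rank~$2n$ is called \emph{regular}. Throughout, we assume that
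\[ n \geq 2 \:. \]
Let~$\lambda_1, \ldots, \lambda_{2n}$ be the non-trivial eigenvalues of~$xy$. For a fixed parameter~$\kappa \geq 0$, the \emph{Lagrangian} and the \emph{causal action} are
\beq \label{Ldef}
\L(x,y) = \frac{1}{4n} \sum_{j,k=1}^{2n} \big( |\lambda_j| - |\lambda_k| \big)^2 + \kappa \Big( \sum_{j=1}^{2n} |\lambda_j| \Big)^2 , \qquad
\Sact(\rho) = \iint \L \: d\rho\, d\rho \:.
\eeq
The action is minimized under the volume and trace constraints
\beq \label{constraints}
\rho(\F) = 1 \:, \qquad \int_\F \tr(x)\: d\rho(x) = \cc > 0
\eeq
(see~\cite[\S1.1.1]{cfs}, \cite{intro} or~\cite[Section~2.2]{krpoun}). The constant~$\cc$ is only a normalization, because it can be changed by rescaling all operators. We write~$\F_\cc$ for the manifold of regular points of trace~$\cc$ and set
\[ \ell(x) = \int_\F \L(x,y)\: d\rho(y) - \Sact(\rho) \:. \]
The action and the constraints are invariant under the unitary transformations $x \mapsto U x U^{-1}$.

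\begin{Def} \label{deflocal}
A measure~$\rho$ satisfying~\eqref{constraints} is a {\bf{strict local minimizer}} if~$M$ has a neighborhood~$\scrU \subset \F$ with the following property. Every measure~$\tilde{\rho}$ which is supported in~$\scrU$ and satisfies~\eqref{constraints} has~$\Sact(\tilde{\rho}) \geq \Sact(\rho)$, with equality only if~$\tilde{\rho}$ is a unitary transform of~$\rho$.
\end{Def} \noindent
Such a measure also minimizes locally if the $\kappa$-term is replaced by the usual boundedness constraint, with the bound chosen as its value for~$\rho$. The definition does not cover variations which move some volume to a distant point of~$\F$.

We recall the objects from which the quantum geometry is built~\cite[Section~2.2]{lqg}. The \emph{spin space}~$S_x = x(\H)$ carries the inner product $\Sl u | v \Sr_x = -\langle u | x v \rangle_\H$. The \emph{kernel of the fermionic operator} is~$P(x,y) = \pi_x y : S_y \rightarrow S_x$, where~$\pi_x$ is the orthogonal projection to~$S_x$. The \emph{closed chain}~$P(x,y) P(y,x)$ has the eigenvalues~$\lambda_j$. The \emph{Euclidean sign operator}~$s_x$ is the sign of~$-x|_{S_x}$.

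\subsection{Describing Space-Time Points by Matrices}
Let~$V = \C^{2n}$ with the inner product
\[ \Sl u | v \Sr = u^\dagger J v \:, \qquad J = \diag(\1_n, -\1_n) \:. \]
We denote the complex $2n \times 2n$-matrices by~$\Mat$, and the adjoint with respect to~$\Sl .|. \Sr$ by~$Z^* = J Z^\dagger J$. Let~$\Psi^1, \ldots, \Psi^N : \H \rightarrow V$ be surjective linear maps. We introduce
\beq \label{xidef}
G_{ij} = \Psi^i (\Psi^j)^\dagger \:, \qquad t_i = -\tr (J G_{ii}) \:, \qquad x_i = -\frac{\cc}{t_i}\: (\Psi^i)^\dagger J \Psi^i \:,
\eeq
assuming that all~$t_i$ are positive. Then~$x_i \in \F_\cc$, and~$\sqrt{\cc/t_i}\, \Psi^i$ maps~$S_{x_i}$ isometrically onto~$V$. Under these identifications,
\beq \label{PG}
P(x_i, x_j) = -\frac{\cc}{\sqrt{t_i t_j}}\: G_{ij} J \:, \qquad s_{x_i} = \text{sign} (G_{ii} J) \:.
\eeq
In particular, the closed chain is a positive multiple of~$G_{ij} G_{ij}^*$.

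The point~$x_i$ does not change if~$\Psi^i$ is rescaled or multiplied from the left by an isometry of~$V$. The generators of these \emph{gauge transformations} form the real vector space
\[ \g = \{ \xi \in \Mat \text{ with } \xi + \xi^* \in \R \1 \} \:. \]
It is invariant under~$\xi \mapsto \xi^\dagger$, and~$\g \cap i \g = \C \1$. A Hermitian form which vanishes on the null cone is a multiple of~$\Sl .|. \Sr$. Therefore,
\beq \label{gchar}
\xi \in \g \quad \Longleftrightarrow \quad \Rea \Sl v | \xi v \Sr = 0 \text{ for all null vectors } v \in V \:.
\eeq

\section{The Cusps of the Lagrangian} \label{seccusps}

\subsection{The Growth near a Jordan Block}
For~$A \in \Mat$ we denote by~$\L[A]$ the expression in~\eqref{Ldef} evaluated for the eigenvalues of~$A$. Our construction rests on the inequalities
\beq \label{theta}
\frac{1}{n} < \theta := \frac{2}{2n-1} < 1 \:.
\eeq

\begin{Lemma} \label{lemmagrowth}
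Let~$A_0 \in \Mat$ be invertible. There are~$c_1, c_2 > 0$ such that the following holds whenever~$\delta = \|A - A_0\|$ is sufficiently small.
\begin{itemize}
\item[(i)] If~$A_0$ has only one eigenvalue~$\lambda$, then
\[ \L[A] \geq \L[A_0] + c_1\, |\det(A - \lambda)|^{\frac{1}{n}} - c_2\, \delta \:. \]
\item[(ii)] In all cases, $\L[A] \geq \L[A_0] - c_2\, \delta^\theta$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Multiplying by a phase, we may assume that~$\lambda > 0$. We write the eigenvalues of~$A$ as~$\lambda + z_j$ and set~$\sigma = \sum_j |z_j|^2$, which tends to zero with~$\delta$. Since~$A_0 - \lambda$ is nilpotent,
\[ \sum\nolimits_j z_j = \tr (A - \lambda) = \O(\delta) \:, \qquad \sum\nolimits_j z_j^2 = \tr \big( (A - \lambda)^2 \big) = \O(\delta) \:. \]
Hence~$\sum_j (\Rea z_j)^2 = \sigma/2 + \O(\delta)$. The first summand in~\eqref{Ldef} is the sum of the squared deviations of the numbers~$|\lambda + z_j|$ from their mean. These deviations are~$\Rea z_j + \O(\delta + \sigma)$. Thus the first summand, which vanishes at~$A_0$, is at least
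\[ \frac{\sigma}{4} - \O(\delta + \sigma^2) \geq \frac{\sigma}{8} - \O(\delta) \:. \]
The second summand decreases at most by~$\O(\delta)$, because~$\sum_j |\lambda + z_j| \geq |\tr A|$. Finally, $\sigma \geq |z_1 \cdots z_{2n}|^{1/n}$.

(ii) By~(i), we may assume that every eigenvalue of~$A_0$ has multiplicity at most~$2n-1$. Evaluating the characteristic polynomial of~$A_0$ at the eigenvalues of~$A$, we see that the eigenvalues move by~$\O(\delta^{1/(2n-1)})$. The sum of the eigenvalues emerging from one eigenvalue of~$A_0$ is a contour integral over the resolvent, so it moves only by~$\O(\delta)$. As no eigenvalue vanishes, $\L$ is a smooth symmetric function of the eigenvalues. Its linear Taylor term involves only the above sums, and the remainder is~$\O(\delta^\theta)$.
\end{proof}

\begin{Def}
An invertible matrix~$C \in \Mat$ is a {\bf{cusp}} if~$C C^*$ is similar to a single Jordan block. Choosing an eigenvector~$u$ of~$C C^*$, we define the real-linear functional
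\[ \phi_C(Z) = \Rea \Sl u \,|\, Z C^* u \Sr \qquad \text{for } Z \in \Mat \:. \]
\end{Def} \noindent
Only the kernel of~$\phi_C$ will matter. Since~$C C^*$ is symmetric, its eigenvalue~$\lambda$ is real, and the image of~$C C^* - \lambda$ is the orthogonal complement of~$u$. This image contains~$u$. Hence~$u$ and~$C^* u$ are null vectors, and~\eqref{gchar} gives
\beq \label{phigauge}
\phi_C(\xi C + C \zeta) = 0 \qquad \text{for all } \xi, \zeta \in \g \:.
\eeq
Moreover, the adjugate of~$C C^* - \lambda$ is a non-zero multiple of~$|u \Sr \Sl u|$. Therefore,
\beq \label{phider}
\frac{d}{d\tau} \det \big( (C + \tau Z)(C + \tau Z)^* - \lambda \big) \Big|_{\tau=0} = \text{const} \cdot \phi_C(Z) \qquad \text{with const} \neq 0 \:.
\eeq

\subsection{A Criterion for Local Minimality}
We return to the matrices~$\Psi^i$ in~\eqref{xidef}. A pair~$i \neq j$ is called a \emph{contact} if~$G_{ij}$ is a cusp.

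\begin{Def}
A {\bf{flex}} is a family of linear maps~$X^i : \H \rightarrow V$ with
\beq \label{flex}
\phi_{G_{ij}} \big( X^i (\Psi^j)^\dagger + \Psi^i (X^j)^\dagger \big) = 0 \qquad \text{for all contacts } (i,j) \:.
\eeq
It is {\bf{trivial}} if~$X^i = \xi_i \Psi^i + \Psi^i \Omega$ with~$\xi_i \in \g$ and~$\Omega^\dagger = -\Omega$. It is {\bf{pure gauge}} if one can choose~$\Omega = 0$. The family~$(\Psi^i)$ is {\bf{rigid}} if every flex is trivial, and if every flex with only one non-zero component is pure gauge.
\end{Def} \noindent
By~\eqref{phigauge}, every family of the form~$\xi_i \Psi^i + \Psi^i \Omega$ as above is indeed a flex.

\begin{Prp} \label{prpcriterion}
Assume that
\begin{itemize}
\item[(a)] all matrices~$G_{ij}$ are invertible,
\item[(b)] the family~$(\Psi^i)$ is rigid,
\item[(c)] the matrix~$L = (\L(x_i, x_j))_{i,j}$ is positive definite, and there are weights~$w_i > 0$ with sum one such that all components of~$Lw$ are equal.
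\end{itemize}
Then~$\rho = \sum_i w_i\, \delta_{x_i}$ is a strict local minimizer. Moreover, $\ell$ vanishes on~$M$ and is strictly positive at all other points of a neighborhood of~$M$ in~$\F_\cc$.
\end{Prp}
\begin{proof}
Let~$\bx = (x_1, \ldots, x_N) \in \F_\cc^N$. For~$\by \in \F_\cc^N$ we denote by~$\delta(\by)$ the Hilbert-Schmidt distance of~$\by$ from the unitary orbit of~$\bx$, which is a compact submanifold. We only consider~$\by$ close to~$\bx$. The constants~$c_1, c_2 > 0$ may change from line to line.

The map~$\Psi \mapsto -\Psi^\dagger J \Psi$ is a submersion onto the regular points, because it is equivariant under~$\text{GL}(\H)$, which acts transitively. We can thus represent~$\by$ in the form~\eqref{xidef} by matrices which depend smoothly on~$\by$ and have the same~$t_i$. Then the closed chains~$A_{ij}(\by) \in \Mat$ are smooth. For a contact with eigenvalue~$\lambda_{ij}$ we set
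\[ Q_{ij}(\by) = \det \big( A_{ij}(\by) - \lambda_{ij} \big) \:, \]
and for all other pairs we set~$Q_{ij} = 0$. The map~$Q$ is unitarily invariant and vanishes on the orbit. By~\eqref{phider}, a tangent vector in the kernel of~$DQ(\bx)$ comes from a flex. By~(b), this kernel is the tangent space of the orbit, and each partial derivative~$D_{y_i} Q(\bx)$ is injective. Integrating~$DQ$ along segments in a chart, transversally to the orbit for the first inequality, we obtain
\beq \label{Qest}
|Q(\by)| \geq c_1\, \delta(\by) \:, \qquad c_1\, \|y_i - y_i'\| \leq |Q(\by) - Q(\by')| \leq c_2 \big( \delta(\by) + \delta(\by') \big) ,
\eeq
where~$\by'$ differs from~$\by$ only in the~$i^\text{th}$ component. After a unitary transformation, $\by$ has distance~$\delta(\by)$ from~$\bx$. Hence~(a), Lemma~\ref{lemmagrowth} and~\eqref{Qest} yield
\begin{align}
\L(y_i, y_j) &\geq L_{ij} + c_1\, |Q_{ij}(\by)|^{\frac{1}{n}} - c_2\, \delta(\by)^\theta \qquad (i \neq j) \:, \label{offest} \\
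\L(y_i, y_i') &\geq L_{ii} - c_2 \big( \delta(\by)^\theta + \delta(\by')^\theta \big) \:. \label{diagest}
\end{align}

The points~$x_i$ are distinct by~(c). We first consider~$\tilde{\rho} = \sum_i \tilde{w}_i\, \mu_i$, where~$\mu_i$ is a probability measure on a small neighborhood of~$x_i$ in~$\F_\cc$. By~(c),
\beq \label{quadratic}
\tilde{w}^T L \tilde{w} = \Sact(\rho) + (\tilde{w} - w)^T L\, (\tilde{w} - w) \:.
\eeq
If~$\tilde{w}_i < w_i/2$ for some~$i$, the last term is bounded from below by a positive constant. Then~$\Sact(\tilde{\rho}) > \Sact(\rho)$ by continuity of~$\L$, provided that the neighborhoods are small enough. In the remaining case, let~$y_i$ and~$y_i'$ be independent random points with law~$\mu_i$. Replacing~$y_i$ by~$y_i'$ does not change the law of~$\by$. Therefore, \eqref{Qest}--\eqref{diagest} give
\begin{align*}
\Sact(\tilde{\rho}) &= \mathbb{E} \Big[ \sum_{i \neq j} \tilde{w}_i \tilde{w}_j\, \L(y_i, y_j) + \sum_i \tilde{w}_i^2\, \L(y_i, y_i') \Big] \\
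&\geq \tilde{w}^T L \tilde{w} + \mathbb{E} \big[ c_1\, \delta(\by)^{\frac{1}{n}} - c_2\, \delta(\by)^\theta \big]
\geq \tilde{w}^T L \tilde{w} + \frac{c_1}{2}\: \mathbb{E} \big[ \delta(\by)^{\frac{1}{n}} \big] \:,
\end{align*}
where in the last step we used~\eqref{theta} and shrank the neighborhoods. Thus~$\Sact(\tilde{\rho}) \geq \Sact(\rho)$. If equality holds, then~$\tilde{w} = w$ by~\eqref{quadratic}, and~$\delta(\by) = 0$ almost surely. By~\eqref{Qest}, $y_i = y_i'$ almost surely. Hence there is a unitary~$U$ such that each~$\mu_i$ is the Dirac measure at~$U x_i U^{-1}$.

Next let~$\tilde{\rho}$ be any measure supported near~$M$ in~$\F$ which satisfies~\eqref{constraints}. Its support consists of regular points. We reduce to constant trace by the usual rescaling (cf.~\cite[Proposition~1.4.1]{cfs}). Let~$\hat{\rho}$ be the push-forward of~$(\tr y / \cc)^2\, d\tilde{\rho}(y)$ under~$y \mapsto \cc\, y / \tr y$. It has the same action as~$\tilde{\rho}$, because~$\L$ is homogeneous of degree two in each argument. By the Schwarz inequality, its volume~$v$ is at least one, with equality only if~$\hat{\rho} = \tilde{\rho}$. Hence~$\Sact(\tilde{\rho}) = v^2\, \Sact(\hat{\rho}/v) \geq v^2\, \Sact(\rho)$. As~$\Sact(\rho) > 0$, this proves strict local minimality.

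Finally, $\ell(x_i) = 0$ by~(c). Moving only the~$i^\text{th}$ point, Lemma~\ref{lemmagrowth} and~\eqref{Qest} give $\ell(y) \geq c_1 \|y - x_i\|^{1/n} - c_2 \|y - x_i\|^\theta$ for~$y \in \F_\cc$ near~$x_i$.
\end{proof}

\subsection{Cusps with Integer Entries}
We call the matrices~$4 i^k E_{\mu \nu}$ \emph{elementary}, where~$E_{\mu \nu} \in \Mat$ are the matrix units and~$k \in \Z$. Up to signs, they form a real basis of~$\Mat$. They generate the lattice~$\mathcal{Z}$ of matrices with entries in~$4\Z[i]$. The \emph{length} of~$Z \in \mathcal{Z}$ is the least number of elementary matrices with sum~$Z$. Every matrix in~$\1 + \mathcal{Z}$ is invertible, because its determinant is congruent to one modulo four.

\begin{Lemma} \label{lemmacusps}
There is a finite set of cusps~$\Cusp \subset \1 + \mathcal{Z}$ such that for~$\eta, \xi, \zeta \in \Mat$,
\[ \phi_C(\eta + \xi C + C \zeta) = 0 \text{ for all } C \in \Cusp \quad \Longrightarrow \quad \eta = 0 \text{ and } \xi, \zeta \in \g \:. \]
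In particular, the functionals~$\phi_C$ with~$C \in \Cusp$ separate the points of~$\Mat$.
\end{Lemma}
\begin{proof}
The conditions are linear equations on a finite-dimensional real vector space. Thus it suffices to prove the implication for the set of all cusps in~$\1 + \mathcal{Z}$.

Let~$v, w \in \Z[i]^{2n}$ be non-zero null vectors. Over~$\mathbb{Q}(i)$, our inner product space is a sum of hyperbolic planes. By Witt's theorem it has a basis~$b_1 = w, b_2, \ldots, b_{2n}$ with~$\Sl b_j | b_k \Sr = \delta_{j+k, 2n+1}$. The shift~$b_k \mapsto b_{k-1}$, $b_1 \mapsto 0$ is symmetric and is a nilpotent Jordan block. Let~$\mathsf{N} \in \mathcal{Z}$ be a positive multiple of this shift. For~$t \in \Z$ and~$z \in 1 + 4\Z[i]$ we set
\[ T = \1 + 4it\, |v \Sr \Sl v| \:, \qquad C = z\, T\, (\1 + \mathsf{N}) \in \1 + \mathcal{Z} \:. \]
Then~$T^* = T^{-1}$ and~$C C^* = |z|^2\, T (\1 + \mathsf{N})^2\, T^{-1}$. Hence~$C$ is a cusp with~$u = Tw$ and~$C^* u = \bar{z} w$. The corresponding equation reads
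\[ \Rea \big( \bar{z}\, \Sl Tw | \eta w \Sr \big) + |z|^2 \Rea \big( \Sl Tw | \xi\, Tw \Sr + \Sl w | \zeta w \Sr \big) = 0 \:. \]
The left side is a polynomial in~$\Rea z$, $\Ima z$ and~$t$, so all its coefficients vanish. The terms linear in both~$z$ and~$t$, and the term~$|z|^2 t^2$, give
\[ \Sl w | v \Sr\, \Sl v | \eta w \Sr = 0 \qquad \text{and} \qquad |\Sl w | v \Sr|^2\, \Rea \Sl v | \xi v \Sr = 0 \:. \]
The rational null vectors are dense in the null cone, so these relations hold for all null vectors. The null vectors which are not orthogonal to~$w$ span~$V$. It follows that~$\eta = 0$, and~$\xi \in \g$ by~\eqref{gchar}. The term~$|z|^2$ now gives~$\Rea \Sl w | \zeta w \Sr = 0$, and thus~$\zeta \in \g$.
\end{proof}

\section{Construction of Rigid Space-Times} \label{secrigid}
Conditions~(b) and~(c) in Proposition~\ref{prpcriterion} pull in opposite directions. Rigidity needs many more points than dimensions, whereas we shall obtain~(c) by making the spin spaces almost orthogonal. We now construct configurations which have both properties and carry prescribed data.

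\subsection{Letters, Blocks and Words}
Let~$m = 4n+2$, and let~$W$ be the space of complex $2n \times m$-matrices. A \emph{letter} is a matrix in~$W$ with exactly~$2n+1$ non-zero columns, which are equal to~$2e_1, \ldots, 2e_{2n}, 2e_{2n}$ up to their order and up to independent factors~$\pm 1, \pm i$. The set~$\mathcal{A}$ of letters has the following properties.
\begin{itemize}
\item[(L1)] $\mathcal{A} = -\mathcal{A}$, and the differences of letters span~$W$ over~$\R$.
\item[(L2)] $\alpha \alpha^\dagger = 4E$ for every letter~$\alpha$, where~$E = \diag(1, \ldots, 1, 2)$.
\item[(L3)] If~$\alpha$ is a letter and~$Z$ is zero or elementary, then~$\alpha \beta^\dagger = Z$ for some letter~$\beta$.
\end{itemize}
For~(L1) one flips the sign of one column. For~(L3) one places all, or all but one, of the non-zero columns of~$\beta$ where~$\alpha$ vanishes.

The prescribed data are a finite set~$\Gamma$ of $2n \times d$-matrices with entries in~$2\Z[i]$, which we call \emph{loads}. For a load~$\gamma$ and~$a = 1, \ldots, d$, we let~$\gamma_a \in W$ have the~$a^\text{th}$ column of~$\gamma$ as its first column, and zeros otherwise. Let~$h \geq d$ be the least integer which bounds the lengths of all the matrices
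\beq \label{hdef}
C - \1 \:, \quad \alpha \beta^\dagger \:, \quad \gamma_a \beta^\dagger \qquad (C \in \Cusp,\; \alpha, \beta \in \mathcal{A},\; \gamma \in \Gamma) \:,
\eeq
and set~$R = 3h+1$.

Next let~$q > R + 7$ be a prime. A \emph{site} is a parabola~$y = k x^2 + k' x + k''$ in the plane~$\mathbb{F}_q^2$ with~$k \in \{1, \ldots, R\}$. We denote the set of sites by~$\Sigma$. A \emph{block} is the set of all sites through a given point of the plane. There are~$q^2$ blocks, each with~$Rq$ elements. Two blocks are \emph{transversal} if their points have different first coordinates. Transversal blocks have exactly~$R$ sites in common, and all other pairs of distinct blocks are disjoint. We shall use two further properties.
\begin{itemize}
\item[(B1)] Given a site~$b$, at most two other sites and at most three blocks, there is a block which contains~$b$, avoids the other sites and is transversal to the given blocks.
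\item[(B2)] If a function on a block~$B$ is constant on~$B \cap B'$ for every transversal block~$B'$, then it is constant.
\end{itemize}
Property~(B1) holds because the parabola~$b$ has~$q > 7$ points with distinct first coordinates and meets every other parabola at most twice. For~(B2), note that two parabolas in~$B$ meet in a second point if they differ both in~$k$ and in their slope at the point of~$B$. For any two parabolas in~$B$ there is a third which differs in this way from both.

We choose the Hilbert space
\[ \H = \C^{2n} \oplus \bigoplus_{a \in \Sigma} \C^m \:. \]
A linear map~$\Psi : \H \rightarrow V$ then has components~$\Psi_0 \in \Mat$ and~$\Psi_a \in W$. We identify~$\{1, \ldots, d\}$ with a fixed set of sites~$\Sigma_0$.

\begin{Def}
The map~$\Psi$ is a {\bf{word}} on the block~$B$ if~$\Psi_0 = \1$, if~$\Psi_a$ is a letter for~$a \in B$, and if all other components vanish. If~$B \cap \Sigma_0 = \varnothing$, we obtain a {\bf{loaded word}} by replacing the components at~$a \in \Sigma_0$ by~$\gamma_a$, where~$\gamma \in \Gamma$.
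\end{Def} \noindent
For any two words, loaded or not, we have~$\Psi \Phi^\dagger \in \1 + \mathcal{Z}$. If~$\Psi$ and~$\Phi$ are words on~$B$ and~$B'$, then
\[ \Psi \Phi^\dagger = \1 + \sum_{a \in B \cap B'} \Psi_a \Phi_a^\dagger \:. \]
If the blocks are transversal and~$\Psi$ is fixed, this product takes every value in~$\Cusp$, by~(L3). The same is true if~$\Psi$ is loaded, because~$\gamma_a \beta^\dagger = 0$ whenever the first column of~$\beta$ vanishes.

\begin{Lemma} \label{lemmarandom}
For every sufficiently large prime~$q$ one can choose, on each block~$B$, disjoint sets~$\W_B$ and~$\W_B'$ consisting of~$\lceil q^{5/4} \rceil$ and~$\lceil q^{3/2} \rceil$ words, respectively, with the following properties.
\begin{itemize}
\item[(i)] Prescribe arbitrary letters on a set~$T \subset B$ with~$|T| \leq 2R$. Then the words in~$\W_B$ with these letters, restricted to~$B \setminus T$, have the real affine hull~$W^{B \setminus T}$.
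\item[(ii)] Distinct words~$\Psi, \Phi \in \W_B \cup \W_B'$ satisfy~$\| \sum_{a \in B} \Psi_a \Phi_a^\dagger \| \leq q^{3/5}$.
\end{itemize}
\end{Lemma} \noindent
The proof is given in Appendix~\ref{apprandom}. We call the union of the sets~$\W_B$ the \emph{frame}. To every block~$B$ with~$B \cap \Sigma_0 = \varnothing$ we assign an arbitrary load, and we attach it to all words in~$\W_B'$. Our family~$\Psi^1, \ldots, \Psi^N$ consists of the frame and of these loaded words.

\subsection{Pinning a Single Point}
The coincidences needed for rigidity come from the many ways of writing a cusp as a sum.

\begin{Lemma} \label{lemmaadd}
Let~$f_a : \mathcal{E}_a \rightarrow \Mat$ and~$g_a : \mathcal{E}_a \rightarrow \mathcal{Z}$ be maps on finite sets, where~$a$ runs through a finite index set. Assume that the values of each~$g_a$ have length at most~$h$ and include zero. Assume that for all~$a$ in a set~$I$ of~$R$ indices they also include all elementary matrices. Suppose that for some~$\eta \in \Mat$,
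\[ \phi_C \Big( \eta + \sum\nolimits_a f_a(e_a) \Big) = 0 \qquad \text{whenever} \qquad \1 + \sum\nolimits_a g_a(e_a) = C \in \Cusp \:. \]
Then there is a real-linear map~$\Lambda : \Mat \rightarrow \Mat$ such that each~$f_a - \Lambda \circ g_a$ is constant.
\end{Lemma}
\begin{proof}
We choose~$o_a$ with~$g_a(o_a) = 0$. Changing~$\eta$, we may assume that~$f_a(o_a) = 0$. Consider two choices of the~$e_a$ on a set~$T$ of at most~$h+1$ indices, for which~$\sum_T g_a(e_a)$ has the same value~$Z$ of length at most~$h$. For any~$C \in \Cusp$, the matrix~$C - \1 - Z$ is a sum of at most~$2h \leq |I \setminus T|$ elementary matrices. Hence both choices can be completed in the same way to a choice which gives~$C$. Subtracting the two equations and using Lemma~\ref{lemmacusps}, we conclude that the two values of~$\sum_T f_a(e_a)$ agree.

Applying this to sets of two indices, we find that if~$g_a(e) = Z$ is elementary, then~$\Lambda(Z) := f_a(e)$ depends only on~$Z$, and~$\Lambda(-Z) = -\Lambda(Z)$. We extend~$\Lambda$ real-linearly. A general value~$g_a(e)$ is a sum of at most~$h$ elementary matrices, which can be realized at indices in~$I \setminus \{a\}$. Comparing these two choices gives~$f_a(e) = \Lambda(g_a(e))$.
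\end{proof}

\begin{Lemma} \label{lemmapin}
Let~$\Psi$ be a word or a loaded word on~$B$, and let~$B'$ be transversal to~$B$. Suppose that~$Y : \H \rightarrow V$ satisfies
\[ \phi_C(Y \Phi^\dagger) = 0 \qquad \text{for all } \Phi \in \W_{B'} \text{ with } \Psi \Phi^\dagger = C \in \Cusp \:. \]
Then~$Y_0 \in \g$, and~$Y_a = Y_0 \Psi_a$ for all~$a \in B'$.
\end{Lemma}
\begin{proof}
The product~$\Psi \Phi^\dagger$ depends only on the letters of~$\Phi$ on the set~$B' \cap (B \cup \Sigma_0)$, which has at most~$2R$ elements. If these letters are fixed, the hypothesis is an affine equation for the other letters. By Lemma~\ref{lemmarandom}~(i), it therefore holds for all words~$\Phi$ on~$B'$ with~$\Psi \Phi^\dagger \in \Cusp$.

We apply Lemma~\ref{lemmaadd} with~$f_a(\beta) = Y_a \beta^\dagger$, $g_a(\beta) = \Psi_a \beta^\dagger$ and~$I = B \cap B'$. By~(L1), the constants vanish, and
\[ Y_a \beta^\dagger = \Lambda(\Psi_a \beta^\dagger) \qquad \text{for all } a \in B' \text{ and } \beta \in W \:. \]
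We fix one~$a \in I$. By~(L2), $\Psi_a$ has a right inverse~$\sigma$. Choosing~$\beta^\dagger = \sigma Z$ gives~$\Lambda(Z) = \xi Z$ with~$\xi = Y_a \sigma$. Hence~$Y_b = \xi \Psi_b$ for all~$b \in B'$. The hypothesis becomes~$\phi_C(Y_0 - \xi + \xi C) = 0$ for all~$C \in \Cusp$, and Lemma~\ref{lemmacusps} yields~$Y_0 = \xi \in \g$.
\end{proof}

\subsection{Rigidity of the Frame}
We need two algebraic facts.

\begin{Lemma} \label{lemmaalg}
Let~$H, H' : \mathcal{A} \rightarrow W$ be arbitrary maps, and let~$\Lambda : \Mat \rightarrow \Mat$ be real-linear, with
\[ H(\alpha)\, \beta^\dagger + \alpha\, H'(\beta)^\dagger = \Lambda(\alpha \beta^\dagger) \qquad \text{for all } \alpha, \beta \in \mathcal{A} \:. \]
\begin{itemize}
\item[(i)] If~$\Lambda = 0$, there is an $m \times m$-matrix~$\Omega$ with~$H(\alpha) = \alpha \Omega$ and~$H'(\beta) = -\beta \Omega^\dagger$.
\item[(ii)] In general, there are~$\xi, \zeta \in \Mat$ and an $m \times m$-matrix~$\Omega$ with
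\[ \Lambda(Z) = \xi Z + Z \zeta \:, \qquad H(\alpha) = \xi \alpha + \alpha \Omega \:, \qquad H'(\beta) = \zeta^\dagger \beta - \beta \Omega^\dagger \:. \]
\end{itemize}
\end{Lemma}
\begin{proof}
If~$\sum_\alpha r_\alpha \alpha = 0$ with real coefficients, then~$\sum_\alpha r_\alpha H(\alpha) \beta^\dagger = 0$ for all letters~$\beta$. By~(L1), $H$ therefore extends to a real-linear map on~$W$. The same holds for~$H'$, and the hypothesis extends to all~$\alpha, \beta \in W$.

(i) We choose~$\beta_j, \sigma_j \in W$ with~$\sum_j \beta_j^\dagger \sigma_j = \1_m$. Then~$H(\alpha) = \alpha \Omega$ with $\Omega = -\sum_j H'(\beta_j)^\dagger \sigma_j$. Substituting back gives the formula for~$H'$.

(ii) Choosing~$\alpha = (Z, 0)$ and~$\beta = (Z'^\dagger, 0)$, we obtain an identity of the form $\Lambda(Z Z') = p(Z) Z' + Z p'(Z')$. We eliminate~$p$ and~$p'$ by setting~$Z' = \1$ and~$Z = \1$, respectively. This gives
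\[ \Lambda(Z Z') = \Lambda(Z)\, Z' + Z \Lambda(Z') - Z \Lambda(\1)\, Z' \:. \]
Thus~$\partial Z := \Lambda(Z) - \Lambda(\1) Z$ is a real-linear derivation of~$\Mat$. It is complex-linear, because~$0 = \partial(-\1) = 2i\, \partial(i \1)$. Hence it is inner, which proves the formula for~$\Lambda$. Now we apply~(i) to~$H(\alpha) - \xi \alpha$ and~$H'(\beta) - \zeta^\dagger \beta$.
\end{proof}

\begin{Prp} \label{prprigid}
The family~$\Psi^1, \ldots, \Psi^N$ is rigid.
\end{Prp}
\begin{proof}
We write a given flex as~$\Psi \mapsto X(\Psi)$. On the frame we only use the equations
\beq \label{flex2}
\phi_C \big( X(\Psi)\, \Phi^\dagger + \Psi\, X(\Phi)^\dagger \big) = 0 \qquad \text{if } \Psi \Phi^\dagger = C \in \Cusp \:,
\eeq
where~$\Psi$ and~$\Phi$ are words on transversal blocks~$B$ and~$B'$. We simplify~$X$ by successively subtracting trivial flexes. Let~$\mathfrak{p}$ be a real complement of~$\g$ in~$\Mat$. Since~$\Psi_0 = \1$, we can \emph{fix the gauge} by subtracting a pure gauge flex such that~$X_0(\Psi) \in \mathfrak{p}$ for all~$\Psi$.

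\medskip \noindent
\emph{Step 1: Extension to all words.} We fix transversal blocks~$B, B'$ and prescribe the letters on~$B \cap B'$. Let~$\sum_j r_j \Psi^j = 0$ be a real linear relation between words of~$\W_B$ with these letters. The product~$\Psi^j \Phi^\dagger$ is independent of~$j$. Summing~\eqref{flex2}, we see that~$Y = \sum_j r_j X(\Psi^j)$ satisfies the hypothesis of Lemma~\ref{lemmapin}. Hence~$Y_0 \in \g \cap \mathfrak{p} = \{0\}$, and~$Y_b = 0$ for all~$b \in B'$.

Consequently, for~$b \in B' \cup \{0\}$ the component~$X_b$ extends from~$\W_B$ to all words on~$B$ such that
\beq \label{affine}
X_b \text{ is affine in the letters on } B \setminus B' \text{ if the letters on } B \cap B' \text{ are fixed.}
\eeq
This extension is unique and independent of the choice of~$B'$. Indeed, let~$B''$ be another choice, and fix the letters on~$B \cap (B' \cup B'')$. Then both extensions are affine, and they coincide by Lemma~\ref{lemmarandom}~(i). In view of~(B1), we have thus defined~$X(\Psi)$ for every word~$\Psi$. For fixed letters on~$B \cap B'$, the equation~\eqref{flex2} is affine in~$\Psi$ and affine in~$\Phi$. Again by Lemma~\ref{lemmarandom}~(i), it holds for all words on~$B$ and~$B'$. In Steps~2--4 we work with all words.

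\medskip \noindent
\emph{Step 2: The components outside the block.} Let~$b \in \Sigma \setminus B$. By~(B1) and~\eqref{affine}, $X_b$ is jointly affine in any two letters. Therefore, it is affine,
\[ X_b(\Psi) = \omega^B_b + \sum_{a \in B} H^B_{ab}(\Psi_a) \qquad \text{with real-linear maps } H^B_{ab} \:. \]
Let~$a \in B \setminus B'$ and~$b \in B' \setminus B$ for transversal blocks. Changing~$\Psi_a$ or~$\Phi_b$ does not affect~$\Psi \Phi^\dagger$. We take the mixed difference of~\eqref{flex2} in these two letters. Since every~$C \in \Cusp$ occurs, Lemma~\ref{lemmacusps} and~(L1) give
\[ H^B_{ab}(\alpha)\, \beta^\dagger + \alpha\, H^{B'}_{ba}(\beta)^\dagger = 0 \qquad \text{for all } \alpha, \beta \in W \:. \]
By Lemma~\ref{lemmaalg}~(i), $H^B_{ab}(\alpha) = \alpha\, \Omega^B_{ab}$ with~$\Omega^B_{ab} = -(\Omega^{B'}_{ba})^\dagger$. By~(B1), any two choices of~$B$ admit a common choice of~$B'$. Thus~$\Omega_{ab} := \Omega^B_{ab}$ is independent of~$B$. These matrices are defined for all distinct sites~$a, b$ and form an anti-Hermitian operator on~$\H$. Subtracting the corresponding trivial flex, we arrange that~$X_b(\Psi) = \omega^B_b$ for~$b \in \Sigma \setminus B$.

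\medskip \noindent
\emph{Step 3: Each component depends on one letter.} Let~$\Psi$ and~$\Psi'$ be words on~$B$ which differ only at the site~$a$. We set~$\Delta = \Psi_a' - \Psi_a$ and~$Y = X(\Psi') - X(\Psi)$. If~$B'$ is transversal to~$B$ and avoids~$a$, then~\eqref{flex2} yields
\beq \label{Yeq}
\phi_C \big( Y \Phi^\dagger + \Delta\, (\omega^{B'}_a)^\dagger \big) = 0 \qquad \text{if } \Psi \Phi^\dagger = C \in \Cusp \:.
\eeq
As~$\Phi_0 = \1$, the second summand can be absorbed into~$Y_0$. Hence Lemma~\ref{lemmapin} gives $Y_0 + \Delta (\omega_a^{B'})^\dagger \in \g$. Given two blocks~$B', B''$ which avoid~$a$, we choose~$B \ni a$ transversal to both. Using~(L1), we conclude that
\[ \Delta\, \big( \omega_a^{B'} - \omega_a^{B''} \big)^\dagger \in \g \qquad \text{for all } \Delta \in W \:. \]
These matrices form a left ideal of~$\Mat$ contained in~$\g \cap i \g = \C \1$, so they all vanish. Thus~$\omega_a := \omega_a^{B'}$ is independent of~$B'$. We subtract the trivial flex with~$\Omega_{0a} = \omega_a$ and~$\Omega_{a0} = -\omega_a^\dagger$, and we fix the gauge again. Then~$X_b(\Psi) = 0$ for all~$b \in \Sigma \setminus B$.

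For the new flex, the second summand in~\eqref{Yeq} is absent, and~$Y_0 \in \mathfrak{p}$. Lemma~\ref{lemmapin} shows that~$Y_0 = 0$ and~$Y_b = 0$ for~$b \in B'$. By~(B1), this covers every site~$b \neq a$. Therefore, for words on~$B$,
\[ X_0(\Psi) = \eta_B \qquad \text{and} \qquad X_a(\Psi) = H^B_a(\Psi_a) \quad \text{for } a \in B \:, \]
with a constant~$\eta_B$ and maps~$H^B_a : \mathcal{A} \rightarrow W$.

\medskip \noindent
\emph{Step 4: The remaining components.} We apply Lemma~\ref{lemmaadd} to~\eqref{flex2} with the index set~$B \cap B'$, with~$\mathcal{E}_a = \mathcal{A} \times \mathcal{A}$ and~$g_a(\alpha, \beta) = \alpha \beta^\dagger$. This gives
\[ H^B_a(\alpha)\, \beta^\dagger + \alpha\, H^{B'}_a(\beta)^\dagger = \Lambda(\alpha \beta^\dagger) \qquad \text{for all } a \in B \cap B' \]
(summing over~$\alpha$ and~$\beta$ shows that the constants vanish). By Lemma~\ref{lemmaalg}, there are~$\xi, \zeta \in \Mat$, depending on~$B$ and~$B'$ but not on~$a$, and matrices~$\Theta_a$ such that~$\Lambda(Z) = \xi Z + Z \zeta$ and
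\beq \label{Hform}
H^B_a(\alpha) = \xi \alpha + \alpha\, \Theta_a \:, \qquad H^{B'}_a(\beta) = \zeta^\dagger \beta - \beta\, \Theta_a^\dagger \:.
\eeq
Now~\eqref{flex2} reads~$\phi_C(\eta_B + \eta_{B'}^\dagger - \xi - \zeta + \xi C + C \zeta) = 0$. By Lemma~\ref{lemmacusps},
\beq \label{etaform}
\xi, \zeta \in \g \qquad \text{and} \qquad \eta_B + \eta_{B'}^\dagger = \xi + \zeta \:.
\eeq
The map~$H^B_a$ determines the trace-free part of~$\xi$. By~(B2), this trace-free part is the same for all~$a \in B$. It lies in~$\g$, because~$\C \1 \subset \g$. Subtracting a pure gauge flex which is constant on each block, we can thus arrange that
\[ H^B_a(\alpha) = \alpha\, \Omega^B_a \qquad \text{and} \qquad \tr \eta_B = 0 \:. \]
For this flex, the matrices~$\xi$ and~$\zeta$ in~\eqref{Hform} are multiples of the identity. Taking the trace in~\eqref{etaform} gives~$\xi + \zeta = 0$. Hence
\[ \eta_B = -\eta_{B'}^\dagger \qquad \text{and} \qquad \Omega^B_a = -(\Omega^{B'}_a)^\dagger \quad \text{for } a \in B \cap B' \:. \]
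By~(B1), any two choices of~$B$ admit a common choice of~$B'$. Thus~$\eta_B$ and~$\Omega_a^B$ are independent of~$B$ and anti-Hermitian. We conclude that~$X$ is trivial on the frame.

\medskip \noindent
\emph{Step 5: The loaded words.} Let~$\Psi$ be any member of our family, on the block~$B$. Suppose that a flex vanishes on~$\W_{B'}$ for all~$B'$ transversal to~$B$. These blocks cover~$\Sigma$. Hence Lemma~\ref{lemmapin} gives~$X(\Psi) = \xi \Psi$ with~$\xi \in \g$. This shows that a flex which vanishes on the frame is pure gauge, and so is a flex with only one non-zero component.
\end{proof}

\subsection{The Weights}
In the following theorem, the error terms refer to the limit~$q \rightarrow \infty$ for fixed~$n$, $\kappa$ and~$\Gamma$. They are uniform in~$i$ and in the assignment of the loads.

\begin{Thm} \label{thmrigid}
For every sufficiently large prime~$q$ and every~$\cc > 0$, the points $x_1, \ldots, x_N$ defined by~\eqref{xidef} are the support of a strict local minimizer~$\rho$. Its weights are~$w_i = (1 + o(1))/N$, and the frame has volume~$o(1)$. The function~$\ell$ vanishes on~$M$ and is strictly positive at all other nearby points of~$\F_\cc$.
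\end{Thm}
\begin{proof}
By rescaling we may assume that~$\cc = 1$. From~(L2) we get
\beq \label{Gdiag}
G_{ii} = 4Rq\, E + \O(1) \qquad \text{and} \qquad t_i = 4Rq + \O(1) > 0 \:.
\eeq
Hence~$L_{ii} = \L[E^2] + o(1)$, where~$\L[E^2] > 0$. For~$i \neq j$ we have~$L_{ij} = \O(q^{-4} \|G_{ij}\|^4)$. Here~$\|G_{ij}\| = \O(1)$ if the blocks are different. On the same block, $\|G_{ij}\| = \O(q^{3/5})$ by Lemma~\ref{lemmarandom}~(ii). Therefore,
\[ \sum_{j \neq i} L_{ij} = \O \big( q^{\frac{7}{2} - 4} \big) + \O \big( q^{\frac{3}{2} + \frac{12}{5} - 4} \big) = o(1) \:. \]
Thus~$L - \L[E^2] \1$ tends to zero in the row sum norm. It follows that~$L$ is positive definite, and that the components of~$L^{-1}(1, \ldots, 1)^T$ all tend to~$1/\L[E^2]$. This proves condition~(c) of Proposition~\ref{prpcriterion} and the formula for the weights. Condition~(a) holds because~$G_{ij} \in \1 + \mathcal{Z}$, and~(b) is Proposition~\ref{prprigid}. Finally, the frame has~$\O(q^{13/4})$ points, whereas there are at least~$(q^2 - dq)\, q^{3/2}$ loaded words.
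\end{proof}

\section{The Classical Limits of Local Minimizers} \label{seclimit}

\subsection{Finitely Many Wave Functions}
We first treat a kernel composed of~$d$ wave functions, which we write as the columns of a matrix~$\psi(x)$.

\begin{Prp} \label{prpfinite}
Let~$K$ be a compact metric space with a non-atomic Borel probability measure~$\mu$. Let~$\psi : K \rightarrow \C^{2n \times d}$ be a bounded Borel map, and let~$\varepsilon > 0$. Then there are a measure~$\rho$ as in Theorem~\ref{thmrigid} and a Borel map~$F : K \rightarrow M$ such that, with the identifications~\eqref{PG}, the following holds.
\begin{itemize}
\item[(i)] The measure~$\rho - F_* \mu$ has total variation at most~$\varepsilon$.
\item[(ii)] The function~$\| P(F(x), F(y)) + \psi(x) \psi(y)^\dagger J \|$ is at most~$\varepsilon$ whenever~$x$ and~$y$ have distance greater than~$\varepsilon$. Its integral over~$K \times K$ is at most~$\varepsilon$.
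\item[(iii)] $\| s_{F(x)} - J \| \leq \varepsilon$ for all~$x \in K$.
\end{itemize}
\end{Prp}
\begin{proof}
For a large parameter~$\nu$, let~$\gamma(x)$ be obtained by rounding the entries of~$\nu \psi(x)$ to~$2\Z[i]$. We let~$\Gamma$ be the finite set of values of~$\gamma$. The lengths in~\eqref{hdef} grow at most linearly in~$\nu$. Hence~$R \leq c_1 \nu$, where~$c_1$ depends only on~$n$ and~$\psi$. If~$\Psi$ and~$\Phi$ lie on different blocks~$B, B'$ and carry the loads~$\gamma(x)$ and~$\gamma(y)$, then
\[ \Psi \Phi^\dagger = \gamma(x)\, \gamma(y)^\dagger + \1 + \sum_{a \in B \cap B'} \Psi_a \Phi_a^\dagger \:. \]
The last sum has norm at most~$8R$. Consequently,
\beq \label{signal}
\big\| \nu^{-2}\, \Psi \Phi^\dagger - \psi(x) \psi(y)^\dagger \big\| \leq \frac{c_2}{\nu} \:,
\eeq
with~$c_2$ independent of~$\nu$ and~$q$. We fix~$\nu$ such that~$c_2/\nu \leq \varepsilon/2$. From now on only~$q$ is varied.

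We partition~$K$ into finitely many non-empty Borel cells~$\mathcal{K}_r$ of diameter at most~$\varepsilon$ on which~$\gamma$ is constant. Let~$b$ be the number of blocks disjoint from~$\Sigma_0$. We distribute these blocks among the cells, giving~$b_r \geq 1$ blocks to~$\mathcal{K}_r$, such that~$b_r / b \rightarrow \mu(\mathcal{K}_r)$ as~$q \rightarrow \infty$. Each block is assigned the load of its cell. We then split~$\mathcal{K}_r$ into~$b_r \lceil q^{3/2} \rceil$ Borel sets of equal measure (possibly empty). The map~$F$ sends these sets to the points of the loaded words on the blocks of this cell, one set to each point.

Let~$\rho$ be the measure of Theorem~\ref{thmrigid} with~$\cc = 4Rq/\nu^2$. The total variation in~(i) equals~$\sum_r |\mu(\mathcal{K}_r) - b_r/b| + o(1)$, which tends to zero. By~\eqref{PG} and~\eqref{Gdiag},
\[ P(x_i, x_j) = -\big( 1 + \O(q^{-1}) \big)\, \nu^{-2}\, G_{ij} J \:, \qquad s_{x_i} = \text{sign} \big( EJ + \O(q^{-1}) \big) \:. \]
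The second formula gives~(iii). By the first formula and~\eqref{signal}, the function in~(ii) is at most~$\varepsilon/2 + o(1)$ unless~$F(x)$ and~$F(y)$ belong to the same block. Such pairs lie in a common cell. They form a set of measure~$\O(q^{-2})$, on which the function is~$\O(q)$. This proves~(ii) for large~$q$.
\end{proof}

\subsection{The Approximation Theorem}
Let~$\scrM$ be a smooth manifold with a smooth volume measure~$\mu$. Let~$S\scrM$ be a vector bundle whose fibres carry an inner product~$\Sl .|. \Sr$ of signature~$(n,n)$. We fix a smooth field~$s$ of sign operators, meaning that~$s(x)$ is symmetric, $s(x)^2 = \1$, and~$\Sl . | s(x)\, . \Sr$ is positive definite. Norms are taken with respect to this scalar product. A distributional kernel~$P(x,y) : S_y\scrM \rightarrow S_x\scrM$ is called \emph{negative} if
\[ \iint \Sl \varphi(x) \,|\, P(x,y)\, \varphi(y) \Sr\: d\mu(x)\, d\mu(y) \leq 0 \qquad \text{for all } \varphi \in C^\infty_0(\scrM, S\scrM) \:. \]
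We denote by~$\scrR$ the largest open set of pairs~$x \neq y$ on which~$P$ is a continuous function.

Every distribution of the form~$-\sum_j |\psi_j(x) \Sr \Sl \psi_j(y)|$ is negative. This includes the Dirac seas of~\cite[Sections~4 and~5]{lqg} and the kernels of the Hadamard states considered in~\cite{curved}. It also includes seas with particles, anti-particles and arbitrary gauge potentials. For Dirac spinors in four dimensions one has~$n=2$, and~$s$ can be chosen as Clifford multiplication by any future-directed timelike unit vector field.

\begin{Thm} \label{thmmain}
Let~$n \geq 2$ and~$\kappa \geq 0$, and let~$P$ be a negative kernel. Let $K_1 \subset K_2 \subset \cdots \subset \scrM$ be compact sets of positive volume (for example a constant sequence, or an exhaustion), and let~$\mu_k$ be the normalized volume measure of~$K_k$. Then there are causal fermion systems~$(\H_k, \F_k, \rho_k)$ of spin dimension~$n$, Borel maps~$F_k : K_k \rightarrow M_k$ and measurable families of isometries~$S_x\scrM \simeq S_{F_k(x)}$ with the following properties.
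\begin{itemize}
\item[(i)] The Hilbert space~$\H_k$ is finite-dimensional, $M_k$ is a finite set of regular points of the same trace, and~$\rho_k$ is a strict local minimizer of the causal action. The function~$\ell$ vanishes on~$M_k$ and is strictly positive at all other nearby points of this trace.
\item[(ii)] The total variation of~$\rho_k - (F_k)_* \mu_k$ tends to zero.
\item[(iii)] Let~$P_k(x,y)$ be the kernel of the fermionic operator of~$\rho_k$ at the points~$F_k(x)$ and~$F_k(y)$. Then, for every~$j$, the kernels~$P_k$ converge to~$P$ uniformly on compact subsets of~$\scrR \cap (K_j \times K_j)$, and as distributions on the interior of~$K_j \times K_j$.
\item[(iv)] The Euclidean sign operators satisfy~$\sup_{x \in K_k} \| s_{F_k(x)} - s(x) \| \rightarrow 0$.
\end{itemize}
\end{Thm}
\begin{proof}
Let~$\mathfrak{R}_k$ be a sequence of mollifiers on~$S\scrM$, constructed from a locally finite partition of unity and convolutions in charts. The kernels~$P^{(k)} = \mathfrak{R}_k P\, \mathfrak{R}_k^*$ are smooth and negative. They converge to~$P$ as distributions, and locally uniformly on~$\scrR$.

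By the reproducing kernel construction, $P^{(k)}(x,y) = -\psi(x) \psi(y)^*$, where~$\psi(x)$ is a norm-continuous family of linear maps from a Hilbert space to~$S_x\scrM$. Since~$K_k$ is compact, restricting these maps to a suitable finite-dimensional subspace changes the kernel on~$K_k \times K_k$ uniformly by as little as we like. We choose a Borel trivialization of~$S\scrM$ in which both the inner product and~$s$ are represented by~$J$. Then~$\psi$ is a bounded matrix-valued function on~$K_k$, and~$\psi(y)^* = \psi(y)^\dagger J$. We now apply Proposition~\ref{prpfinite}, using a fixed Riemannian distance on~$\scrM$. Choosing both~$\varepsilon$ and the truncation error smaller than~$k^{-1} (1 + \mu(K_k))^{-2}$, we obtain~(i)--(iv).
\end{proof} \noindent
Conversely, the kernels~$P_k$ are negative by~\eqref{PG}, and so is any distributional limit. Thus negativity is the only condition which local minimality imposes on the limit.

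\subsection{Convergence of the Quantum Geometry}
Let~$n=2$. For a pair of points, the constructions in~\cite[Sections~3.2--3.5]{lqg} use only the kernel between these points and the two sign operators. They can therefore be applied to the data~$P(x,y)$, $s(x)$ and~$s(y)$ for any~$(x,y) \in \scrR$. This is how the geometry without regularization is obtained in~\cite[Sections~4.2 and~5.4]{lqg}.

\begin{Corollary} \label{corgeom}
Let~$(x,y) \in \scrR \cap (K_j \times K_j)$. Then the non-trivial eigenvalues of~$F_k(x) F_k(y)$ converge to those of~$P(x,y) P(y,x)$. If~$x$ and~$y$ are spin-connectable in the sense of~\cite[Definition~3.17]{lqg}, then for large~$k$ the points~$F_k(x)$ and~$F_k(y)$ are spin-connectable and have the same time direction. Their spin connection, synchronized Clifford subspaces and synchronization maps converge to those of~$x$ and~$y$.
\end{Corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thmmain}~(iii). For the second we check that the constructions are continuous in the data. The limiting closed chain has a positive spectrum and definite eigenspaces. Hence its positive and negative definite invariant subspaces have disjoint spectra. Under small symmetric perturbations, these subspaces vary continuously and remain definite. Thus the points stay properly timelike separated, and the directional sign operators converge. Generic separation is an open condition.

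By~\cite[Lemma~3.12]{lqg}, the synchronization map depends continuously on the two sign operators, and the synchronized Clifford subspaces are unique. The Clifford extensions of a sign operator form a circle~\cite[Lemma~3.8]{lqg}. Hence our Clifford subspaces have convergent subsequences, and by uniqueness they converge. In the same way, the phase~$\varphi_{xy}$ converges modulo~$\pi/2$, being uniquely determined modulo~$\pi/2$ by a closed condition~\cite[Lemma~3.18]{lqg}. Its limit is not a multiple of~$\pi/4$. Therefore, its distinguished representative converges, and the sign of this representative is the time direction. The spin connection is a continuous function of these quantities~\cite[Theorem~3.20]{lqg}.
\end{proof} \noindent
Choosing~$s$ as in~\cite[Proposition~5.5]{lqg}, we obtain the same limits as for the regularized Dirac seas in~\cite{lqg}. By~\cite[Theorems~4.7 and~5.12]{lqg}, composing these limits along a timelike curve gives the Levi-Civita parallel transport, up to the curvature correction computed there. Thus this correspondence is realized by exact local minimizers, whether or not the metric satisfies the Einstein equations.

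\subsection{Smoothed Lagrangians and Global Minimizers}
At our minimizers, the function~$\ell$ is not differentiable. One often works with a smooth Lagrangian instead (see for example~\cite{krpoun}). The next proposition shows that each of our minimizers survives every sufficiently fine smoothing. For a smooth Lagrangian, the resulting measures also satisfy the differentiated Euler-Lagrange equations~$D\ell|_M = 0$.

\begin{Prp} \label{prpsmooth}
Let~$\rho$ be as in Proposition~\ref{prpcriterion}. Let~$\L_j$ be continuous, symmetric and unitarily invariant Lagrangians on~$\F_\cc$ which converge locally uniformly to~$\L$. Then, along a subsequence, there are probability measures~$\rho_j$ which minimize the action of~$\L_j$ among the probability measures on a fixed neighborhood of~$M$ in~$\F_\cc$, such that~$\rho_j \rightarrow \rho$ weakly and~$\supp \rho_j \rightarrow M$ in the Hausdorff distance.
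\end{Prp}
\begin{proof}
Let~$\mathcal{B} \subset \F_\cc$ be the union of the closed balls of radius~$r$ around the points~$x_i$. We choose~$r$ so small that the proof of Proposition~\ref{prpcriterion} applies to the balls of radius~$2r$. Let~$\tilde{\rho}_j$ minimize the action of~$\L_j$ on the compact set~$\mathcal{B}$. A subsequence converges weakly to a minimizer of~$\Sact$ on~$\mathcal{B}$. This limit is the transform of~$\rho$ by a unitary~$U$ which moves each~$x_i$ by at most~$r$.

The support of~$\tilde{\rho}_j$ consists of minima of~$\int \L_j(., y)\, d\tilde{\rho}_j(y)$ on~$\mathcal{B}$. These functions converge uniformly to~$\ell(U^{-1} \cdot U) + \Sact(\rho)$, whose only minima on~$\mathcal{B}$ are the points~$U x_i U^{-1}$. Hence the supports converge to~$U M U^{-1}$. Transforming~$\tilde{\rho}_j$ by~$U^{-1}$ gives the result.
\end{proof}

We finally show that Theorem~\ref{thmmain} fails for global minimizers.

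\begin{Thm} \label{thmglobal}
Let~$\kappa > 0$ and~$K_k = K$ for all~$k$, and assume that almost all pairs in~$K \times K$ lie in~$\scrR$. Suppose that~(ii) and~(iii) of Theorem~\ref{thmmain} hold for global minimizers~$\rho_k$ on finite-dimensional Hilbert spaces, with arbitrary constants~$\cc_k > 0$. Then the function~$\tau(x,y) = \tr (P(x,y) P(y,x))$ is square integrable on~$K \times K$. In particular, no such sequence exists if~$P$ is the Minkowski vacuum and~$K$ has an interior point.
\end{Thm}
\begin{proof}
Let~$f_k = \dim \H_k$. We compare~$\rho_k$ with the distribution of the operator~$\cc_k |v \rangle \langle v|$ for a uniformly distributed unit vector~$v$. As the mean of~$|\langle v | v' \rangle|^4$ is~$2/(f_k (f_k+1))$, we obtain~$\Sact(\rho_k) \leq 2 (1+\kappa)\, \cc_k^4 / f_k^2$. We set~$a_k = f_k / \cc_k^2$ and~$u_k(x,y) = a_k \tr(xy)$. Using that~$\L(x,y) \geq \kappa\, (\tr(xy))^2$, and applying the Schwarz inequality to the operator~$\bar{x} = \int x\, d\rho_k$ of trace~$\cc_k$, we find
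\beq \label{moments}
\iint u_k^2\: d\rho_k\, d\rho_k \leq \frac{2(1+\kappa)}{\kappa} \:, \qquad \iint u_k\: d\rho_k\, d\rho_k = a_k \tr (\bar{x}^2) \geq 1 \:.
\eeq
By~(ii) and~(iii), the law of~$\tr(xy)$ under~$\rho_k \times \rho_k$ converges weakly to the law of~$\tau$. If~$a_k$ tended to zero along a subsequence, then~$u_k$ would tend to zero in probability. By the first inequality in~\eqref{moments} its mean would tend to zero, contradicting the second. Hence~$\inf_k a_k > 0$. Now the first inequality and Fatou's lemma show that~$\tau$ is square integrable. In the Minkowski vacuum, $\tau$ has a pole of order three on the light cone~\cite[Sections~4.1 and~4.2]{lqg}.
\end{proof}

\section{Outlook} \label{secoutlook}
For a bounded region and a fixed~$\kappa > 0$, our results delimit the role of minimality from both sides. Global minimality excludes the Minkowski vacuum, and local minimality excludes nothing. It remains to find an intermediate principle which admits the Dirac sea and selects the field equations.

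The proof indicates where such a principle could enter. We have no lower bound for the size of the neighborhood~$\scrU$, or for the height of the barrier which protects our minimizers. Likewise, the amount of smoothing allowed by Proposition~\ref{prpsmooth} depends on the minimizer. It would be interesting to know whether a quantitative form of stability forces the Einstein equations. Moreover, our Hilbert spaces contain many microscopic wave functions in addition to those approximating the sea, and these dominate the kernel on the diagonal. The theorem shows that any derivation of field equations from local minimality has to exclude microstructures of this kind by a separate assumption.

Two cases are not covered by our method. In spin dimension one the Lagrangian is Lipschitz continuous~\cite{banach}, and there are no cusps of infinite slope. Furthermore, each of our space-times has finite volume, so that a non-compact manifold is reached only in the limit. Whether a single local minimizer of infinite volume can approximate all of Minkowski space is an open problem.

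\appendix
\section{The Random Choice of the Words} \label{apprandom}
\begin{proof}[Proof of Lemma~\ref{lemmarandom}]
We choose all letters of all words independently and uniformly from~$\mathcal{A}$. In what follows, the constant~$c > 0$ and the implied constants depend only on~$n$ and~$R$.

For two of the chosen words on the same block, the sum in~(ii) has~$Rq$ independent bounded terms, which are centered by~(L1). By Hoeffding's inequality, applied to each matrix entry, the bound in~(ii) fails with probability~$\O(\exp(-c\, q^{1/5}))$. By~(L2), this bound also implies that the two words are distinct if~$q$ is large.

For~(i) we fix~$B$, $T$ and the letters on~$T$, and we draw the words of~$\W_B$ one after the other. Suppose that those drawn so far with the prescribed letters do not yet have the affine hull~$W^{B \setminus T}$. Then there is a non-constant real affine function which vanishes on all of them. It depends on the letter at some site~$a$. Whatever the other letters are, by~(L1) at least one letter at~$a$ makes this function non-zero. Hence, with conditional probability at least~$|\mathcal{A}|^{-2R-1}$, the next word has the prescribed letters and enlarges the affine hull. Only~$\O(q)$ such steps are needed, and there are at least~$q^{5/4}$ trials. Comparing with a binomial distribution, we see that~(i) fails with probability~$\O(\exp(-c\, q^{5/4}))$.

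The number of pairs of words, and the number of choices of~$B$, $T$ and the letters on~$T$, grow only polynomially in~$q$. Therefore, (i) and~(ii) hold simultaneously with a probability which tends to one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{asimow+roth}
L.~Asimow and B.~Roth, \emph{The rigidity of graphs}, Trans. Amer. Math. Soc. \textbf{245} (1978), 279--289.

\bibitem{blo}
J.V. Burke, A.S. Lewis, and M.L. Overton, \emph{Optimal stability and eigenvalue multiplicity}, Found. Comput. Math. \textbf{1} (2001), 205--225.

\bibitem{sector}
F.~Finster, \emph{An action principle for an interacting fermion system and its analysis in the continuum limit}, arXiv:0908.1542 (2009).

\bibitem{continuum}
F.~Finster, \emph{Causal variational principles on measure spaces}, arXiv:0811.2666, J. Reine Angew. Math. \textbf{646} (2010), 141--194.

\bibitem{cfs}
F.~Finster, \emph{The Continuum Limit of Causal Fermion Systems}, arXiv:1605.04742, Fundamental Theories of Physics, vol. 186, Springer, 2016.

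\bibitem{curved}
F.~Finster and P.~Fischer, \emph{The continuum limit analysis of causal fermion systems for curved spacetimes}, arXiv:2605.30199 (2026).

\bibitem{lqg}
F.~Finster and A.~Grotz, \emph{A Lorentzian quantum geometry}, arXiv:1107.2026, Adv. Theor. Math. Phys. \textbf{16} (2012), 1197--1290.

\bibitem{isidro}
F.~Finster and J.M. Isidro, \emph{A mechanism for dark matter and dark energy in the theory of causal fermion systems}, arXiv:2209.02234 (2022).

\bibitem{numerics}
F.~Finster, R.H. Jonsson, and N.~Kilbertus, \emph{Numerical analysis of the causal action principle in low dimensions}, arXiv:2201.06382 (2022).

\bibitem{intro}
F.~Finster, S.~Kindermann, and J.-H. Treude, \emph{Causal Fermion Systems: An Introduction to Fundamental Structures, Methods and Applications}, arXiv:2411.06450 (2024).

\bibitem{jet}
F.~Finster and J.~Kleiner, \emph{A Hamiltonian formulation of causal variational principles}, arXiv:1612.07192 (2016).

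\bibitem{krpoun}
F.~Finster and C.~Krpoun, \emph{A geometric derivation of the Einstein equations from the causal action principle}, arXiv:2607.13871 (2026).

\bibitem{noncompact}
F.~Finster and C.~Langer, \emph{Causal variational principles in the $\sigma$-locally compact setting: Existence of minimizers}, arXiv:2002.04412, Adv. Calc. Var. \textbf{15} (2022), 551--575.

\bibitem{banach}
F.~Finster and M.~Lottner, \emph{Banach manifold structure and infinite-dimensional analysis for causal fermion systems}, arXiv:2101.11908, Ann. Global Anal. Geom. \textbf{60} (2021), 313--354.

\bibitem{support}
F.~Finster and D.~Schiefeneder, \emph{On the support of minimizers of causal variational principles}, arXiv:1012.1589, Arch. Ration. Mech. Anal. \textbf{210} (2013), 321--364.

\bibitem{kautz}
W.H. Kautz and R.C. Singleton, \emph{Nonrandom binary superimposed codes}, IEEE Trans. Inform. Theory \textbf{10} (1964), 363--377.

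\bibitem{nash}
J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\end{thebibliography}

\end{document}
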